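\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\diag}{\mathrm{diag}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Br}{Br}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\title{On linear spaces in intersections of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a field of characteristic not $2$ with finite $u$-invariant.
Leep showed that $r$ quadratic forms in $n$ variables over $F$ vanish on a
common subspace of dimension $n/(r+1)-O(1)$. We determine the correct leading
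term, namely $n/2$, for pairs of forms and for diagonal systems of any size.
For arbitrary systems with $r\ge2$ we raise it to $n/r$. The result for pairs
comes from a square-root bound for the dimension of an anisotropic form over
$F(t)$ in terms of its ramification.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Summary of results}

Let $F$ be a field of characteristic not $2$. Its $u$-invariant $u(F)$ is the
supremum of the dimensions of anisotropic quadratic forms over $F$. Let
$i_F(r,n)$ be the largest integer $m$ such that any $r$ quadratic forms on
$F^n$ vanish identically on a common subspace of dimension $m$. Define
$i_F^{\diag}(r,n)$ in the same way, allowing only diagonal forms.

Assume that $u(F)$ is finite. Witt decomposition gives $i_F(1,n)=n/2-O(1)$.
For several forms, Leep \cite{LeepSystems} proved in 1984 that
\[
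  i_F(r,n)\ \ge\ \frac{n}{r+1}-\frac{r\,u(F)}{2}.
\]
We study the true rate of growth in $n$. It turns out that the coefficient
$1/(r+1)$ is not optimal for any such field and any $r\ge2$.

\begin{thmi}\label{thm:A}
Suppose that $u=u(F)$ is finite.
\begin{enumerate}[label={\rm(\Roman*)},leftmargin=*]
\item\emph{Pairs.} For every $n$,
\[
  \frac{n-u-\sqrt{2un}}{2}\ \le\ i_F(2,n)\ \le\ \frac n2 .
\]
\item\emph{Diagonal systems.} For every $r\ge1$,
\[
  \lim_{n\to\infty}\frac{i_F^{\diag}(r,n)}{n}=\frac12 .
\]
The rate of convergence is bounded in terms of $r$ and $u$ only.
\item\emph{General systems.} For every $r\ge2$ and every $n$,
\[
  i_F(r,n)\ \ge\ \frac nr-17\,ur\,n^{4/5}.
\]
\end{enumerate}
\end{thmi}

Part (I) is deduced from a result about the rational function field. If
$\varphi$ is a nondegenerate form over $F(t)$, its \emph{ramification degree}
is
\[
  \rho(\varphi)=\sum_P\deg P\cdot\dim(\partial_P\varphi)_{\an}.
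\]
Here $P$ runs over the monic irreducible polynomials, $\partial_P$ is the
second residue map, and the subscript denotes the anisotropic part.

\begin{thmi}\label{thm:B}
Suppose that $u=u(F)$ is finite.
\begin{enumerate}[label={\rm(\Roman*)},leftmargin=*,start=4]
\item\emph{Ramification.} An anisotropic form $\varphi$ of dimension $D$ over
$F(t)$ satisfies
\[
  D(D-u)\le 2u\,\rho(\varphi).
\]
In particular $D\le u+\sqrt{2u\rho(\varphi)}$.
\item\emph{Symbol length.} Let $\alpha\in\Br(F(t))[2]$, and let $n$ be the sum
of the degrees of the monic irreducible polynomials at which $\alpha$ ramifies.
Then $\alpha$ is a sum of at most $\sqrt{un}+u/2$ classes of quaternion
algebras.
\end{enumerate}
\end{thmi}

Parts (I) and (II) settle the asymptotic problem for pairs and for diagonal
systems. Two questions are left open. We do not show that the coefficient
$1/r$ in (III) is optimal when $r\ge3$. Nor do we decide whether $u(F(t))$ is
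finite, which is equivalent to the error term in (I) being bounded.

\subsection*{(I) Pairs}

By a theorem of Amer \cite{Amer}, see also \cite{Brumer,LeepAmer}, two forms
$q_1,q_2$ vanish on a common $m$-dimensional subspace if and only if
$q_1+tq_2$ vanishes on an $m$-dimensional subspace over $F(t)$. This leads to
the identity
\[
  \sup_n\,\bigl(n-2\,i_F(2,n)\bigr)=u(F(t)),
\]
recalled in Proposition~\ref{prop:sup}. So (I) was known, with a bounded
error, whenever $u(F(t))$ was known to be finite. This covers $C_i$-fields and
$p$-adic fields \cite{PS,LeepPadic}; see \cite{BDM} for recent work on function
fields over valued fields. Dietmann \cite{Dietmann} and Heath-Brown \cite{HB}
improved Leep's bound for pairs over arithmetic fields, with applications to
$p$-adic systems.

Whether finiteness of $u(F)$ implies that of $u(F(t))$ is a long-standing
problem \cite[Chap.~XIII, \S6]{Lam}. Part (I) proves its asymptotic form. It
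needs no hypothesis on the finite extensions of $F$.

\subsection*{(II) Diagonal systems}

Over an infinite field, a dimension count shows that a general system of $r$
forms has no common isotropic subspace of dimension greater than $2n/(r+2)$.
Thus for $r\ge3$ diagonal systems have much larger isotropic subspaces than
general ones.

The proof uses only that the forms can be written $b(x,T_jx)$ with commuting
self-adjoint operators $T_j$ (Theorem~\ref{thm:commuting}). We construct an
isotropic subspace which is almost invariant under the $T_j$, working at a
rapidly decreasing sequence of scales. This scheme is borrowed from the
quasi-tilings of Ornstein and Weiss \cite{OW}. Almost invariant subspaces of
modules over amenable algebras were studied by Elek \cite{Elek}.

\subsection*{(III) General systems}

Leep's argument adds one isotropic vector at a time, and each vector uses up
$r+1$ variables. We add a chain $v_1,\dots,v_e$ at a time, linked by the
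relations $b_2(v_i,-)=b_1(v_{i+1},-)$, where $b_1,b_2$ are the bilinear forms
of the first two quadrics. Such chains are familiar from Kronecker's theory of
pencils. The relations make many orthogonality conditions redundant, and each
new dimension then uses up at most $r+1/e$ variables.

\subsection*{(IV)--(V) Ramification and symbol length}

Over an arbitrary field of constants, Milnor's exact sequences \cite{Milnor}
give bounds which are linear in the ramification degree, modulo constant
classes. For sums of symbols the optimal linear bound is due to Becher and
Raczek \cite{BR}. Theorem~\ref{thm:B} replaces linear growth by square-root
growth as soon as $u(F)$ is finite.

The method is lattice reduction in the manner of Hermite, Korkine and
Zolotareff. It was used over $F[t]$ by Gerstein \cite{Gerstein}, and for
indefinite integral forms by Simon \cite{Simon}. The additional observation,
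Lemma~\ref{lm:key}, is that in a reduced basis of an anisotropic lattice at
most $u(F)$ of the Gram--Schmidt values can have the same degree.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} recalls Leep's bounds. Section~\ref{sec:key} contains
the reduction lemma, and Section~\ref{sec:ram} derives (IV) and (V) from it.
Parts (I), (II) and (III) are proved in Sections~\ref{sec:pairs},
\ref{sec:diag} and \ref{sec:general}. The last two of these depend only on
Section~\ref{sec:prelim}. Appendix~\ref{apd:amer} gives a proof of Amer's
theorem.

\subsection*{Conventions}

Throughout, $F$ is a field of characteristic not $2$ with $u=u(F)<\infty$. We
put $R=F[t]$ and $K=F(t)$. The degree of $f/g\in K$ is $\deg f-\deg g$, and
$\deg0=-\infty$. Quadratic forms may be degenerate. A form $q$ and its
symmetric bilinear form $b$ are related by $q(x)=b(x,x)$. Dimensions are those
of vector spaces.

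\section{Systems of quadratic forms}\label{sec:prelim}

\begin{num}\label{num:reduction}
Let $q=(q_1,\dots,q_r)$ be a system of quadratic forms on a finite-dimensional
$F$-vector space $V$, with bilinear forms $b_1,\dots,b_r$. A subspace is
\emph{totally isotropic} if all the $q_j$ vanish on it. We write $i(q)$ for the
largest dimension of such a subspace.

If $U$ is totally isotropic, it is contained in
\[
  U^\perp=\{x\in V\mid b_j(x,U)=0\text{ for all }j\},
\]
and $q$ induces a system $q'$ on $U^\perp/U$. The inverse image of a totally
isotropic subspace for $q'$ is totally isotropic for $q$. Hence
\begin{equation}\label{eq:reduction}
  i(q)\ge\dim U+i(q').
\end{equation}
Let $u_r$ be the supremum of $\dim V$ over all systems of $r$ forms with
$i(q)=0$. Thus $u_1=u$.
\end{num}

\begin{lm}[Leep \cite{LeepSystems}]\label{lm:leep}
For $r\ge1$ one has $u_r\le u\,r(r+1)/2$ and $i_F(r,n)\ge(n-u_r)/(r+1)$.
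\end{lm}

\begin{proof}
Let $U$ be a maximal totally isotropic subspace. Then
$\dim(U^\perp/U)\le u_r$, while $\dim(U^\perp/U)\ge n-(r+1)\dim U$. This gives
the second inequality whenever $u_r$ is finite.

Now let $r\ge2$ and $n>u_{r-1}+ru$. The first $r-1$ forms then vanish on a
subspace of dimension greater than $u$, and $q_r$ has a nontrivial zero there.
So $u_r\le u_{r-1}+ru$, and the first inequality follows by induction.
\end{proof}

\section{The key lemma}\label{sec:key}

\begin{num}
Let $\varphi$ be a nondegenerate form on a $D$-dimensional $K$-vector space,
with bilinear form $b$. An \emph{integral lattice} for $\varphi$ is a free
$R$-submodule $\Lambda$ of rank $D$ with $b(\Lambda,\Lambda)\subset R$. Its
Gram determinant $\det\Lambda$ is a nonzero polynomial, well defined up to a
constant factor.
\end{num}

\begin{lm}\label{lm:key}
If $\varphi$ is anisotropic and $\Lambda$ is an integral lattice for $\varphi$,
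then
\[
  \deg\det\Lambda\ \ge\ \sum_{i=0}^{D-1}\Bigl\lfloor\frac iu\Bigr\rfloor
  \ \ge\ \frac{D(D-u)}{2u}.
\]
\end{lm}

\begin{proof}
Given a basis $e_1,\dots,e_D$ of $\Lambda$, let $\Delta_i$ be the Gram
determinant of $e_1,\dots,e_i$, and put $\Delta_0=1$. Since $\varphi$ is
anisotropic, each $\Delta_i$ is a nonzero polynomial. We may therefore choose a
basis for which $(\deg\Delta_1,\dots,\deg\Delta_D)$ is lexicographically
minimal.

Let $\pi_i$ be the orthogonal projection onto the orthogonal complement of
$e_1,\dots,e_{i-1}$. Put
\[
  e_i^*=\pi_i(e_i),\qquad d_i=\varphi(e_i^*)=\Delta_i/\Delta_{i-1},\qquad
  \delta_i=\deg d_i .
\]
Write $e_j=e_j^*+\sum_{l<j}\mu_{jl}e_l^*$ with $\mu_{jl}\in K$. By subtracting
from $e_j$ polynomial multiples of $e_{j-1},\dots,e_1$, in this order, we can
arrange that $\deg\mu_{jl}<0$ for all $l<j$. This changes neither the $e_i^*$
nor the $\Delta_i$.

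Let $v$ be a nonzero $F$-linear combination of $e_i,\dots,e_D$. The family
$(e_1,\dots,e_{i-1},v)$ extends to a basis of $\Lambda$, and its Gram
determinant is $\Delta_{i-1}\varphi(\pi_iv)$. Minimality gives
\begin{equation}\label{eq:minimal}
  \deg\varphi(\pi_iv)\ge\delta_i .
\end{equation}

First take $v=e_{i+1}$. Then $\varphi(\pi_iv)=d_{i+1}+\mu_{i+1,i}^2d_i$, and
the second term has degree less than $\delta_i$. So \eqref{eq:minimal} forces
$\delta_{i+1}\ge\delta_i$.

Next suppose that $\delta_i=\dots=\delta_{i+u}=\delta$ for some $i\le D-u$.
For $i\le l\le i+u$ write $d_l=a_lt^\delta+(\text{terms of lower degree})$,
with $a_l\in F^\times$. The form $\langle a_i,\dots,a_{i+u}\rangle$ has
dimension $u+1$, so it has a nontrivial zero $(c_i,\dots,c_{i+u})$ over $F$.
For $v=\sum_lc_le_l$ we have
\[
  \pi_iv=\sum_{l=i}^{i+u}(c_l+\varepsilon_l)\,e_l^*
  \qquad\text{with }\deg\varepsilon_l<0 .
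\]
Thus $\varphi(\pi_iv)=\sum_l(c_l+\varepsilon_l)^2d_l$ has degree at most
$\delta$, and its coefficient of $t^\delta$ is $\sum_la_lc_l^2=0$. This
contradicts \eqref{eq:minimal}.

Hence the integers $\delta_i$ are nondecreasing and take each value at most $u$
times. Also $\delta_1=\deg\Delta_1\ge0$. It follows that
$\delta_{i+1}\ge\lfloor i/u\rfloor$. As $\deg\det\Lambda=\sum_i\delta_i$, this
proves the first inequality. For the second, note that the remainders of
$0,\dots,D-1$ modulo $u$ have average at most $(u-1)/2$. Therefore
\[
  u\sum_{i=0}^{D-1}\Bigl\lfloor\frac iu\Bigr\rfloor
  \ \ge\ \frac{D(D-1)}2-\frac{D(u-1)}2=\frac{D(D-u)}2 .\qedhere
\]
\end{proof}

\section{Ramification and symbol length}\label{sec:ram}

\begin{num}
Let $P\in R$ be monic irreducible, with valuation $v_P$ and residue field
$F_P$. A nondegenerate form $\varphi$ over $K$ can be written
$\varphi_1\perp P\varphi_2$, where $\varphi_1$ and $\varphi_2$ are diagonal and
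their entries are units at $P$. The class $\partial_P\varphi$ of the reduction
of $\varphi_2$ in the Witt group $W(F_P)$ depends only on the Witt class of
$\varphi$ \cite[\S5]{Milnor}. In particular
$\rho(\varphi)=\rho(\varphi_{\an})$.

The next lemma is the usual description of maximal lattices.
\end{num}

\begin{lm}\label{lm:lattice}
For a nondegenerate form $\varphi$ over $K$, the minimum of $\deg\det\Lambda$
over all integral lattices $\Lambda$ is $\rho(\varphi)$.
\end{lm}

\begin{proof}
Let $\Lambda$ be integral, and fix $P$. Since $2$ is invertible, the
localization $\Lambda_{(P)}$ has an orthogonal basis $x_1,\dots,x_D$. The
integers $m_i=v_P(\varphi(x_i))$ are nonnegative and have sum
$v_P(\det\Lambda)$. The dimension of $(\partial_P\varphi)_{\an}$ is at most the
number of odd $m_i$. Hence
\begin{equation}\label{eq:local}
  \dim(\partial_P\varphi)_{\an}\le v_P(\det\Lambda),
\end{equation}
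and so $\rho(\varphi)\le\deg\det\Lambda$.

Suppose that \eqref{eq:local} is strict. Then either some $m_i$ is at least
$2$, or the reduction of $P^{-1}\varphi$ on the span of the $x_i$ with $m_i=1$
is isotropic. In both cases there is $x\in\Lambda_{(P)}$, not divisible by $P$,
such that $P$ divides $b(x,\Lambda)$ and $P^2$ divides $\varphi(x)$. After
multiplying by a polynomial prime to $P$ we may assume $x\in\Lambda$. Then
$\Lambda+R\,P^{-1}x$ is an integral lattice whose determinant has smaller
degree. So for a lattice attaining the minimum, \eqref{eq:local} is an equality
for all $P$.
\end{proof}

\begin{thm}[Ramification]\label{thm:ram}
An anisotropic form $\varphi$ of dimension $D$ over $K$ satisfies
$D(D-u)\le2u\rho(\varphi)$ and $D\le u+\sqrt{2u\rho(\varphi)}$.
\end{thm}

\begin{proof}
The first inequality follows from Lemmas~\ref{lm:key} and \ref{lm:lattice}. It
implies the second, since $(D-u)^2\le D(D-u)$ when $D\ge u$.
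\end{proof}

\begin{num}\label{num:facts}
Write $I^m$ for the powers of the fundamental ideal of a Witt ring, and $c$ for
the Clifford invariant on $I^2$. The following known facts are needed only for
part (V).
\begin{enumerate}
\item The homomorphism $c:I^2K\to\Br(K)[2]$ is surjective with kernel $I^3K$
\cite{Merkurjev}.
\item For $m\ge1$ the residue maps give a surjection
$I^mK\to\bigoplus_PI^{m-1}F_P$ (\cite[\S5]{Milnor}, \cite[\S21]{EKM}).
\item For $\varphi\in I^2K$, the residue of $c(\varphi)$ at $P$ is the signed
discriminant of $\partial_P\varphi$. This is checked on $2$-fold Pfister forms.
\item The Clifford invariant of a form in $I^2K$ of dimension $D\ge2$ is a sum
of $D/2-1$ quaternion classes \cite[Chap.~V]{Lam}.
\end{enumerate}
\end{num}

\begin{proof}[Proof of Theorem~\ref{thm:B}\,{\rm(V)}]
Let $z_P\in F_P^\times$ represent the residue of $\alpha$ at $P$, with $z_P=1$
where $\alpha$ is unramified. By (1) there is $\varphi_0\in I^2K$ with
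$c(\varphi_0)=\alpha$. By (3) the classes
$\partial_P\varphi_0-\langle1,-z_P\rangle$ lie in $I^2F_P$, and almost all of
them vanish. By (2) they are the residues of some $\psi\in I^3K$.

Let $\varphi$ be the anisotropic form representing $\varphi_0-\psi$. Then
$c(\varphi)=\alpha$ and $\rho(\varphi)=2n$. Theorem~\ref{thm:ram} gives
$\dim\varphi\le u+2\sqrt{un}$, and (4) finishes the proof.
\end{proof}

\section{Pairs of forms}\label{sec:pairs}

\begin{num}\label{num:pencil}
Let $q_1,q_2$ be forms on $F^n$. Let $n'$ be the rank of $q_1+tq_2$ over $K$,
and let $\varphi$ be the nondegenerate form that it induces modulo its radical.
Put $D=\dim\varphi_{\an}$. The largest totally isotropic subspaces of
$q_1+tq_2$ have dimension $(n-n')+(n'-D)/2$. By Amer's theorem
(Theorem~\ref{thm:amer}) this number equals $i(q_1,q_2)$. Hence
\begin{equation}\label{eq:defect}
  n-2\,i(q_1,q_2)=D-(n-n')\le D .
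\end{equation}
\end{num}

\begin{proof}[Proof of Theorem~\ref{thm:A}\,{\rm(I)}]
The upper bound holds for any pair containing a nondegenerate form.

For the lower bound, keep the notation of \ref{num:pencil}. The radical meets
$R^n$ in a direct summand, and a complement $\Lambda$ is an integral lattice
for $\varphi$. The ideal generated by the $n'\times n'$ minors of the Gram
matrix of $R^n$ does not depend on the basis. In a basis adapted to the
decomposition it is visibly generated by $\det\Lambda$. In the standard basis
all entries have degree at most $1$. So $\det\Lambda$ divides a nonzero
polynomial of degree at most $n'$.

By Lemma~\ref{lm:lattice} we get $\rho(\varphi_{\an})=\rho(\varphi)\le n$. Then
$D\le u+\sqrt{2un}$ by Theorem~\ref{thm:ram}, and \eqref{eq:defect} gives the
claim.
\end{proof}

The following consequence of Amer's theorem explains what a bounded error term
would mean. Its proof is the standard linearization of polynomial matrices.

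\begin{prop}\label{prop:sup}
One has $\sup_n\bigl(n-2\,i_F(2,n)\bigr)=u(K)$.
\end{prop}

\begin{proof}
By \eqref{eq:defect} it suffices to show that every nondegenerate form over $K$
is Witt equivalent to a nondegenerate form $q_1+tq_2$. Start from a diagonal
form with polynomial entries. Suppose that a variable $x$ has diagonal
coefficient $t^2g+\ell$, with $g\ne0$ and $\deg\ell\le1$. Introduce new
variables $y,z$ and replace the corresponding term by
\[
  \ell x^2+gy^2+2z(y+tx)=(t^2g+\ell)x^2+(y+tx)\bigl(2z+g(y-tx)\bigr).
\]
This adds a hyperbolic plane. The new off-diagonal entries have degree at most
$1$, and the new diagonal entries have smaller degree than $t^2g+\ell$. After
finitely many steps all entries have degree at most $1$.
\end{proof}

\section{Diagonal systems}\label{sec:diag}

\begin{num}\label{num:commuting}
Let $b$ be a symmetric bilinear form on an $n$-dimensional $F$-vector space
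$V$. Let $T_1,\dots,T_s$, with $s\ge1$, be commuting endomorphisms satisfying
$b(T_jx,y)=b(x,T_jy)$. For a subspace $U$ and $k\ge0$, let $U_k$ be the span of
the vectors $T^\alpha x$, where $x\in U$ and $T^\alpha$ is a monomial of degree
at most $k$. Thus $U_0=U$ and $(U_j)_k=U_{j+k}$.
\end{num}

\begin{df}
The subspace $U$ is \emph{$k$-isotropic} if $b(U,U_k)=0$.
\end{df}

By self-adjointness, if $U$ is $(2j+k)$-isotropic then $U_j$ is $k$-isotropic.

\begin{lm}\label{lm:maximal}
Put $N(k)=u\binom{k+s}{s}^2$. If $W$ is a maximal $k$-isotropic subspace, then
$2\dim W_k\ge n-N(k)$.
\end{lm}

\begin{proof}
Consider the system of the $\binom{k+s}s$ forms $b(x,T^\alpha x)$ with
$|\alpha|\le k$. Its totally isotropic subspaces are exactly the $k$-isotropic
ones. For this system $W^\perp=\{x\mid b(x,W_k)=0\}$. Maximality of $W$ and
Lemma~\ref{lm:leep} give
\[
  n-\dim W_k-\dim W\le\dim(W^\perp/W)\le N(k).
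\]
Since $W\subset W_k$, the claim follows.
\end{proof}

The next lemma is a form of Macaulay's growth estimate for Hilbert functions.

\begin{lm}\label{lm:growth}
Let $U\subset W$ be subspaces, and put $h(j)=\dim W_j-\dim U_j$. Then
\[
  h(j')\le\Bigl(\frac{j'+1}{j+1}\Bigr)^{s}h(j)\qquad\text{for }j'\ge j\ge0 .
\]
\end{lm}

\begin{proof}
Let $S=F[x_0,\dots,x_s]$ act on $\bigoplus_jW_j$, with $x_0$ acting by the
inclusions $W_j\subset W_{j+1}$ and $x_i$ by $T_i:W_j\to W_{j+1}$. This graded
module is generated in degree $0$. So is its quotient $\bigoplus_jW_j/U_j$,
whose Hilbert function is $h$.

Present the quotient by a free module generated in degree $0$, and replace the
module of relations by its initial module for a monomial order. This preserves
the Hilbert function \cite[Theorem~15.3]{Eisenbud}. Therefore $h$ is a sum of
functions $j\mapsto|O_j|$, where $O$ is a set of monomials closed under taking
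divisors and $O_j$ is its part of degree $j$.

Consider the pairs $(m,i)$ with $m\in O_j$ and $x_im\in O_{j+1}$. Give such a
pair the weight equal to the exponent of $x_i$ in $x_im$. The pairs with a
given product $x_im$ have total weight $j+1$. Those with a given $m$ have total
weight at most $j+s+1$. Hence
\[
  h(j+1)\le\frac{j+s+1}{j+1}\,h(j)\le\Bigl(\frac{j+2}{j+1}\Bigr)^sh(j),
\]
and the lemma follows by iteration.
\end{proof}

\begin{thm}[Commuting systems]\label{thm:commuting}
For every $\varepsilon>0$ there is a constant $C=C(\varepsilon,s,u)$ with the
following property. In the situation of \ref{num:commuting}, the forms
\[
  b(x,x),\ b(x,T_1x),\ \dots,\ b(x,T_sx)
\]
vanish on a common subspace of dimension at least
$(\frac12-2\varepsilon)n-C$.
\end{thm}

\begin{proof}
Choose $L\ge1$ with $(1-3^{-s})^L\le\varepsilon$. We define scales by
descending recursion, starting from $k_L=1$. Given $k_l$ with $l\ge1$, choose
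an integer $m_l\ge k_l$ such that
\[
  \Bigl(\frac{m_l+k_l+1}{m_l+1}\Bigr)^s\le1+\varepsilon,
\]
and put $k_{l-1}=2m_l+k_l$. Let $N=N(k_0)$. These choices depend only on
$\varepsilon$, $s$ and $u$.

For $l=0,\dots,L$ we construct a $k_l$-isotropic subspace $U^{(l)}$, of
dimension $a_l$, such that
\begin{equation}\label{eq:almost}
  \dim\bigl(U^{(l)}\bigr)_{k_l}\le(1+\varepsilon)\,a_l .
\end{equation}
Start with $U^{(0)}=0$. Suppose that $U=U^{(l-1)}$ has been constructed. Let
$W$ be a maximal $k_{l-1}$-isotropic subspace containing $U$, and put
\[
  U^{(l)}=W_{m_l}.
\]
This subspace is $k_l$-isotropic, because $k_{l-1}=2m_l+k_l$. Let $h$ be the
function attached to $U\subset W$ in Lemma~\ref{lm:growth}. Then
\begin{equation}\label{eq:gain}
  a_l=\dim U_{m_l}+h(m_l)\ge a_{l-1}+h(m_l).
\end{equation}
We have $U\subset U_{m_l}\subset U_{m_l+k_l}\subset U_{k_{l-1}}$. So
\eqref{eq:almost} for $U$, Lemma~\ref{lm:growth} and \eqref{eq:gain} give
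\begin{align*}
  \dim W_{m_l+k_l}-a_l
  &=\bigl(\dim U_{m_l+k_l}-\dim U_{m_l}\bigr)+\bigl(h(m_l+k_l)-h(m_l)\bigr)\\
  &\le\varepsilon a_{l-1}+\varepsilon h(m_l)\ \le\ \varepsilon a_l .
\end{align*}
This is \eqref{eq:almost} for $U^{(l)}$, and the construction is complete.

It remains to bound $a_L$ from below. At step $l$ we have
$k_{l-1}+1\le3(m_l+1)$, so $h(k_{l-1})\le3^sh(m_l)$ by Lemma~\ref{lm:growth}.
Together with Lemma~\ref{lm:maximal}, \eqref{eq:almost} and \eqref{eq:gain},
this yields
\[
  \frac{n-N}2\le\dim W_{k_{l-1}}=\dim U_{k_{l-1}}+h(k_{l-1})
  \le a_{l-1}+\varepsilon n+3^s(a_l-a_{l-1}).
\]
Put $g_l=(n-N)/2-\varepsilon n-a_l$. The last inequality reads
$g_{l-1}\le3^s(g_{l-1}-g_l)$, that is, $g_l\le(1-3^{-s})g_{l-1}$. Since
$g_0\le n$, we obtain $g_L\le\varepsilon n$. Therefore
\[
  a_L\ge\Bigl(\frac12-2\varepsilon\Bigr)n-\frac N2 .
\]
Finally, $U^{(L)}$ is $1$-isotropic, so all the given forms vanish on it.
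\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\,{\rm(II)}]
Let $q_j=\sum_ia_{ji}x_i^2$ for $1\le j\le r$. Take $b(x,y)=\sum_ix_iy_i$, and
let $T_j$ be the diagonal matrix with entries $a_{j1},\dots,a_{jn}$.
Theorem~\ref{thm:commuting} gives
$i_F^{\diag}(r,n)\ge(\frac12-2\varepsilon)n-C(\varepsilon,r,u)$ for every
$\varepsilon>0$. A system containing $\sum_ix_i^2$ shows that
$i_F^{\diag}(r,n)\le n/2$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:commuting} also applies to a system which becomes diagonal
over the algebraic closure, provided $q_1$ is nondegenerate. One takes $b=b_1$
and the operators $b_1^{-1}b_j$.
\end{rem}

\section{General systems}\label{sec:general}

\begin{lm}\label{lm:chain}
Let $q$ be a system of $r\ge2$ forms on a space $V$ of dimension $n$, and let
$e\ge1$. If $n>ur^2e^4$, there is a nonzero totally isotropic subspace $U$ such
that
\[
  \dim(U^\perp/U)\ \ge\ n-\Bigl(r+\frac1e\Bigr)\dim U .
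\]
\end{lm}

\begin{proof}
Regard each $b_j$ as a linear map $V\to V^*$. The space
\[
  Z=\{(v_1,\dots,v_e)\in V^e\mid b_2v_i=b_1v_{i+1}\text{ for }1\le i<e\}
\]
has dimension at least $en-(e-1)n=n$. The expressions $b_j(v_i,v_l)$ are at
most $re^2$ quadratic forms on $Z$. By Lemma~\ref{lm:leep} they have a
nontrivial common zero $(v_1,\dots,v_e)$. The span $U$ of the $v_i$ is totally
isotropic, of dimension $a$ with $1\le a\le e$.

We bound the dimension of $b_1U+b_2U$. Let $R_{<e}$ be the space of polynomials
of degree less than $e$. Define $\pi:R_{<e}\to U$ by $\pi(t^{i-1})=v_i$. Define
$\pi':R_{<e+1}\to V^*$ by $\pi'(t^{i-1})=b_1v_i$ for $1\le i\le e$ and
$\pi'(t^e)=b_2v_e$. The equations of $Z$ give
\[
  \pi'(f)=b_1\pi(f),\qquad\pi'(tf)=b_2\pi(f)\qquad(f\in R_{<e}).
\]
So $b_1U+b_2U$ is the image of $\pi'$.

If $a=e$, this image has dimension at most $a+1$. If $a<e$, the kernel $M$ of
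$\pi$ is nonzero, of dimension $e-a$. The kernel of $\pi'$ contains $M+tM$.
This is strictly larger than $M$, as one sees from an element of maximal
degree. The image then has dimension at most $(e+1)-(e-a+1)=a$. In both cases
\[
  \dim(b_1U+b_2U)\le(1+1/e)\,a .
\]
The other forms impose at most $(r-2)a$ further conditions. Hence $U^\perp$ has
codimension at most $(r-1+1/e)a$, which proves the lemma.
\end{proof}

\begin{thm}[General systems]\label{thm:general}
For $r\ge2$, $e\ge1$ and $n\ge0$,
\[
  i_F(r,n)\ \ge\ \frac{n-ur^2e^4}{r+1/e}.
\]
\end{thm}

\begin{proof}
We use induction on $n$. There is nothing to prove if $n\le ur^2e^4$.
Otherwise, given a system $q$, take $U$ as in Lemma~\ref{lm:chain} and put
$a=\dim U$. The space $U^\perp/U$ has dimension less than $n$. By
\eqref{eq:reduction} and the induction hypothesis,
\[
  i(q)\ \ge\ a+\frac{n-(r+1/e)a-ur^2e^4}{r+1/e}=\frac{n-ur^2e^4}{r+1/e}.\qedhere
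\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\,{\rm(III)}]
For $n\ge1$ take $e=\lceil n^{1/5}\rceil$, so that $n^{1/5}\le e\le2n^{1/5}$.
Theorem~\ref{thm:general} gives
\[
  i_F(r,n)\ \ge\ \frac nr-\frac{n}{r^2e}-ure^4\ \ge\ \frac nr-(1+16ur)\,n^{4/5}.
  \qedhere
\]
\end{proof}

\appendix
\section{Amer's theorem}\label{apd:amer}

We need the theorem of \cite{Amer} for possibly degenerate forms, so we include
a proof. It uses the classical reflection argument of Cassels and Pfister;
compare \cite{LeepAmer}. Finiteness of $u(F)$ plays no role here.

\begin{thm}[Amer]\label{thm:amer}
Let $q_1,q_2$ be quadratic forms on $F^n$. They vanish on a common
$m$-dimensional subspace of $F^n$ if and only if $q_1+tq_2$ vanishes on an
$m$-dimensional subspace of $K^n$.
\end{thm}

\begin{proof}
One implication is obtained by extending scalars. For the other, put
$b=b_1+tb_2$. Among all $K$-linearly independent families
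$v_1,\dots,v_m\in R^n$ with $b(v_i,v_j)=0$ for all $i,j$, choose one for which
the sum of the degrees $e_i=\deg v_i$ is minimal. Let $w_i\in F^n$ be the
leading coefficient of $v_i$. The coefficient of $t^{e_i+e_j+1}$ in
$b(v_i,v_j)$ shows that $b_2(w_i,w_j)=0$.

Let $w=\sum_ic_iw_i$ with $c_i\in F$ not all zero. It suffices to show that
$w\ne0$ and $q_1(w)=0$. Choose $l$ with $c_l\ne0$ and $e=e_l$ maximal, and
replace $v_l$ by
\[
  v=\sum_{c_i\ne0}c_i\,t^{e-e_i}v_i=wt^e+w't^{e-1}+\cdots,
\]
where $w'=0$ if $e=0$. The new family spans the same subspace over $K$. By
minimality $w\ne0$, and the new family is again minimal.

Suppose that $q_1(w)\ne0$. Then $b(w,w)=q_1(w)$ is a nonzero constant, so
\[
  \tau(x)=x-\frac{2\,b(x,w)}{q_1(w)}\,w
\]
is an automorphism of $R^n$ preserving $b$. Since $b_2(w_i,w)=0$ for all $i$,
it does not raise the degree of any member of the family. The coefficient of
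$t^{2e}$ in $b(v,v)=0$ gives $q_1(w)+2b_2(w,w')=0$. Hence the coefficient of
$t^e$ in $b(v,w)$ is
\[
  q_1(w)+b_2(w',w)=q_1(w)/2 .
\]
It follows that $\deg\tau(v)<e$, which contradicts minimality.
\end{proof}

\begin{thebibliography}{BDM25}

\bibitem[Ame76]{Amer}
M.~Amer, \emph{Quadratische Formen \"uber Funktionenk\"orpern}, Dissertation,
Universit\"at Mainz, 1976.

\bibitem[BDM25]{BDM}
K.~J. Becher, N.~Daans and V.~Mehmeti, \emph{The $u$-invariant of function
fields in one variable}, arXiv:2502.13086.

\bibitem[BR13]{BR}
K.~J. Becher and M.~Raczek, \emph{On the second $K$-group of a rational
function field}, Pacific J. Math. \textbf{262} (2013), 1--9.

\bibitem[Bru78]{Brumer}
A.~Brumer, \emph{Remarques sur les couples de formes quadratiques},
C. R. Acad. Sci. Paris S\'er. A \textbf{286} (1978), 679--681.

\bibitem[Die05]{Dietmann}
R.~Dietmann, \emph{Linear spaces on the intersection of two quadratic
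hypersurfaces, and systems of $p$-adic quadratic forms}, Monatsh. Math.
\textbf{146} (2005), 175--178.

\bibitem[Eis95]{Eisenbud}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry},
Grad. Texts in Math. 150, Springer, 1995.

\bibitem[Ele17]{Elek}
G.~Elek, \emph{Infinite dimensional representations of finite dimensional
algebras and amenability}, Math. Ann. \textbf{369} (2017), 397--439.

\bibitem[EKM08]{EKM}
R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and geometric
theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. 56, 2008.

\bibitem[Ger73]{Gerstein}
L.~J. Gerstein, \emph{A new proof of a theorem of Cassels and Pfister},
Proc. Amer. Math. Soc. \textbf{41} (1973), 327--328.

\bibitem[HB10]{HB}
D.~R. Heath-Brown, \emph{Zeros of systems of $\mathfrak p$-adic quadratic
forms}, Compos. Math. \textbf{146} (2010), 271--287.

\bibitem[Lam05]{Lam}
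T.~Y. Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud.
Math. 67, Amer. Math. Soc., 2005.

\bibitem[Lee84]{LeepSystems}
D.~B. Leep, \emph{Systems of quadratic forms}, J. Reine Angew. Math.
\textbf{350} (1984), 109--116.

\bibitem[Lee13]{LeepPadic}
D.~B. Leep, \emph{The $u$-invariant of $p$-adic function fields}, J. Reine
Angew. Math. \textbf{679} (2013), 65--73.

\bibitem[Lee]{LeepAmer}
D.~B. Leep, \emph{The Amer--Brumer theorem over arbitrary fields}, preprint.

\bibitem[Mer81]{Merkurjev}
A.~S. Merkurjev, \emph{On the norm residue symbol of degree $2$}, Dokl. Akad.
Nauk SSSR \textbf{261} (1981), 542--547.

\bibitem[Mil70]{Milnor}
J.~Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math.
\textbf{9} (1970), 318--344.

\bibitem[OW87]{OW}
D.~S. Ornstein and B.~Weiss, \emph{Entropy and isomorphism theorems for actions
of amenable groups}, J. Analyse Math. \textbf{48} (1987), 1--141.

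\bibitem[PS10]{PS}
R.~Parimala and V.~Suresh, \emph{The $u$-invariant of the function fields of
$p$-adic curves}, Ann. of Math. (2) \textbf{172} (2010), 1391--1405.

\bibitem[Sim05]{Simon}
D.~Simon, \emph{Solving quadratic equations using reduced unimodular quadratic
forms}, Math. Comp. \textbf{74} (2005), 1531--1543.

\end{thebibliography}
\end{document}
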